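\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Degenerate magnetic wells: a short proof]{Groundstate energy of a
two-dimensional magnetic Schr\"odinger operator with degenerate wells:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helffer and Kordyukov found the first two terms of the semiclassical
groundstate energy on a compact surface when the magnetic field attains a
positive minimum along a curve. We give a short, elementary proof of their
theorem. The upper bound uses one explicit trial function. The lower bound
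is obtained by completing two squares and inserting one explicit vector
field. The remainder improves from $\cO(h^{17/8})$ to $\cO(h^{5/2})$. The
same method gives the third term that they conjectured for a nondegenerate
miniwell, so the new remainder is optimal.
\end{abstract}

\subjclass[2020]{35P15, 35J10, 81Q10, 81Q20}
\keywords{magnetic Schr\"odinger operator, groundstate energy, magnetic
wells, semiclassical limit, Loss--Thaller inequality}
\maketitle

\section{Preliminaries and main result}

Let $(M,g)$ be a compact connected oriented Riemannian surface with
boundary, and let $\mathbf A$ be a real $1$-form on $M$. All data are smooth
up to the boundary. The magnetic field is the function $b$ given by
$d\mathbf A=b\,dx_g$, where $dx_g$ is the area form. For $h>0$ put
\[
Pu=ih\,du+\mathbf Au,\qquad H^h=P^*P,
\]
with Dirichlet boundary conditions. The lowest eigenvalue of $H^h$ is
\[
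\lambda_0(H^h)=\inf\bigl\{\|Pu\|^2/\|u\|^2:\ 0\ne u\in C_c^\infty(M)\bigr\},
\]
where $C_c^\infty(M)$ consists of the smooth functions supported in the
interior of $M$. For the history of the problem of describing
$\lambda_0(H^h)$ as $h\to0$, see \cite{Mont,HM} and the survey
\cite{HKsurvey}.

We work under the hypotheses of Helffer and Kordyukov \cite{HK}:
\begin{itemize}
\item $b_0:=\min_M|b|$ is positive;
\item the points where $|b|=b_0$ form a smooth closed curve $\gamma$
disjoint from $\partial M$;
\item near $\gamma$, for some $C>0$,
\begin{equation}\label{e:hyp}
C^{-1}d(x,\gamma)^2\le |b(x)|-b_0\le C\,d(x,\gamma)^2 .
\end{equation}
\end{itemize}
(By Stokes' theorem, the first hypothesis cannot hold if $\partial M$ is
empty.) For $x\in\gamma$, let $\beta_2(x)$ be the second derivative of $|b|$
at $x$ along the unit speed geodesic normal to $\gamma$. By \eqref{e:hyp},
\[
\mu_0:=\min_\gamma\beta_2>0 .
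\]

\begin{thm}\label{t:main}
There are $C,h_0>0$ such that, for $0<h\le h_0$,
\[
\Bigl|\lambda_0(H^h)-hb_0-h^2\frac{\mu_0}{4b_0}\Bigr|\le Ch^{5/2}.
\]
\end{thm}

With $h^{17/8}$ in place of $h^{5/2}$, this is \cite[Theorem 1.1]{HK}. The
upper bound is proved there by expanding $H^h$ in powers of $h^{1/2}$ and
solving three successive equations in Hermite functions. The lower bound
rests on weighted estimates for eigenfunctions, adapted from \cite{HM}, and
on a chain of comparisons with model operators. Later approaches to magnetic
wells use microlocal normal forms \cite{RV} or Toeplitz operators \cite{K};
see also \cite{D} for Toeplitz operators with degenerate wells. They describe
much more than the lowest eigenvalue, but need heavier tools.

The proof below uses only Stokes' theorem, Taylor's formula and Gaussian
integrals. Its main point is that an inequality going back to Loss and
Thaller \cite{LT} (see also \cite[Section 4]{DELL}) is precise enough to
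give the second term. Combined with the vector field form of Barta's
inequality \cite{Barta,BM}, it reduces the lower bound to estimating the
minimum of an explicit function on $M$. No information about eigenfunctions
is needed. The trial function for the upper bound imitates the zero modes
$e^{-\phi/h}F$, with $F$ holomorphic, of Aharonov and Casher \cite{AC}; see
\cite{WKB} for related constructions at discrete wells. These references are
given for credit only, as we prove everything we use from them.

Section~\ref{s:upper} contains the upper bound in Theorem~\ref{t:main} and
Section~\ref{s:lower} the lower bound. Section~\ref{s:mini} is a supplement,
not needed for Theorem~\ref{t:main}. It proves the conjecture of
\cite[Section 4]{HK} on miniwells, which shows that the exponent $5/2$
cannot be increased.

\section{Upper bounds}\label{s:upper}

\begin{prop}\label{p:upper}
For small $h$ we have
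$\lambda_0(H^h)\le hb_0+h^2\dfrac{\mu_0}{4b_0}+Ch^{5/2}$.
\end{prop}

Here and below, constants are independent of $h$ and may change from line to
line.

\subsection{Coordinates and the basic identity}
Reversing the orientation changes the sign of $b$ and leaves $H^h$
unchanged, so we may assume $b>0$. In a tubular neighborhood of $\gamma$ we
use positively oriented Fermi coordinates: $s$ is arc length on $\gamma$ and
$t$ is the signed distance to $\gamma$. Then
\begin{equation}\label{e:fermi}
g=a^2ds^2+dt^2,\qquad a=1+\cO(t),\qquad
b=b_0+\tfrac12\beta_2(s)t^2+\cO(t^3),
\end{equation}
and $dx_g=a\,ds\wedge dt$. We place $s=0$ at a minimum point of $\beta_2$,
so that $\beta_2(s)=\mu_0+\cO(s^2)$.

Let $u\in C_c^\infty(M)$, let $P_1u,P_2u$ be the components of $Pu$ in an
oriented orthonormal frame, and put $J=2\im(\overline{P_1u}\,P_2u)$. Since
$i\,\overline{Pu}\wedge Pu=-J\,dx_g$, the function $J$ does not depend on
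the frame. We have
\[
h\,d(\bar u\,Pu)
=h\,(d\bar u\wedge Pu+\bar u\,du\wedge\mathbf A)+h|u|^2d\mathbf A
=i\,\overline{Pu}\wedge Pu+hb|u|^2dx_g .
\]
Stokes' theorem gives the classical identity behind Montgomery's bound
\cite{Mont}:
\begin{equation}\label{e:J}
\int_M J\,dx_g=h\int_M b|u|^2dx_g .
\end{equation}
As $|P_1u+iP_2u|^2=|Pu|^2-J$, it can also be written
\begin{equation}\label{e:bochner}
\|Pu\|^2=h\int_M b|u|^2dx_g+\|Du\|^2,\qquad D=P_1+iP_2 .
\end{equation}

\subsection{The trial function}\label{s:trial}
We now prove Proposition~\ref{p:upper}. Define $\phi(s,t)$ by
\[
\partial_t(a\,\partial_t\phi)=ab,\qquad \phi(s,0)=\partial_t\phi(s,0)=0 .
\]
Then $\phi=\frac12b_0t^2+\cO(t^3)$ and $\partial_s\phi=\cO(t^3)$. Fix a
small coordinate square $\Omega$, centered at $(0,0)$, on which
$\phi\ge\frac13b_0t^2$. The form $-a\,\partial_t\phi\,ds$ has differential
$b\,dx_g$, so after a gauge transformation on $\Omega$ it equals
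$\mathbf A$. In the frame $(a^{-1}\partial_s,\partial_t)$ we then have
\[
D=ihL-\partial_t\phi,\qquad L=a^{-1}\partial_s+i\partial_t .
\]
Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $(0,0)$, and set
\[
u=\chi v,\qquad v=\exp\Bigl(-\frac{\phi}{h}-\frac{z^2}{2h^{1/2}}\Bigr),
\qquad z=s+it .
\]
Differentiating, we get
\begin{equation}\label{e:Dv}
Dv=-i\bigl(a^{-1}\partial_s\phi+h^{1/2}z\,Lz\bigr)v,
\end{equation}
where $Lz=a^{-1}-1=\cO(t)$.

Put $s=h^{1/4}s_1$ and $t=h^{1/2}t_1$. We write $\cO_*(h^k)$ for a function
bounded on $\Omega$ by $h^k$ times a fixed polynomial in $|s_1|,|t_1|$. For
small $h$,
\[
|v|^2=\exp\bigl(-s_1^2-2\phi/h+h^{1/2}t_1^2\bigr)
\le G:=\exp\bigl(-s_1^2-\tfrac12b_0t_1^2\bigr),
\]
and $2\phi/h=b_0t_1^2+\cO_*(h^{1/2})$. From the inequality
$|e^p-e^q|\le|p-q|\max(e^p,e^q)$ and from \eqref{e:fermi} and \eqref{e:Dv}
we obtain
\begin{gather*}
a|v|^2=e^{-s_1^2-b_0t_1^2}+\cO_*(h^{1/2})\,G,\\
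b=b_0+\tfrac12h\mu_0t_1^2+\cO_*(h^{3/2}),\qquad Dv=\cO_*(h^{5/4})\,v .
\end{gather*}
Where $\chi\neq1$ we have $s_1^2+t_1^2\ge ch^{-1/2}$ with $c>0$, so the
cut-off contributes only exponentially small errors. The mean of $t_1^2$
for the weight $e^{-s_1^2-b_0t_1^2}$ is $1/(2b_0)$. Hence
\[
\frac{1}{\|u\|^2}\int_M(b-b_0)|u|^2dx_g=h\frac{\mu_0}{4b_0}+\cO(h^{3/2}),
\qquad \frac{\|Du\|^2}{\|u\|^2}=\cO(h^{5/2}).
\]
Proposition~\ref{p:upper} now follows from \eqref{e:bochner}. \qed

\section{Lower bounds}\label{s:lower}

\begin{prop}\label{p:lower}
For small $h$ we have
$\lambda_0(H^h)\ge hb_0+h^2\dfrac{\mu_0}{4b_0}-Ch^{5/2}$.
\end{prop}

We start with an inequality that holds for every magnetic field.

\begin{lem}\label{l:key}
For every $\tau\in[0,1]$ and every real $C^1$ vector field $X$ on $M$,
\[
\lambda_0(H^h)\ge
\min_M\bigl[\tau hb+(1-\tau^2)\bigl(h\dv X-|X|^2\bigr)\bigr].
\]
\end{lem}

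\begin{proof}
Let $u\in C_c^\infty(M)$. At a given point write $u=e^{i\theta}|u|$ (with
any $\theta$ if $u=0$) and $Pu=e^{i\theta}(\xi+i\eta)$, where $\xi,\eta$ are
real covectors. Then
\[
J=2(\xi_1\eta_2-\xi_2\eta_1)\le2|\xi||\eta|,\qquad
h\,d(|u|^2)=2\im(\bar u\,Pu)=2|u|\eta .
\]
Completing a square in each line, we find
\begin{align*}
|Pu|^2-\tau J&\ge|\xi|^2+|\eta|^2-2\tau|\xi||\eta|\ge(1-\tau^2)|\eta|^2,\\
|\eta|^2&\ge-2|u|\,\eta(X)-|X|^2|u|^2=-hX(|u|^2)-|X|^2|u|^2 .
\end{align*}
Insert the second inequality into the first and integrate. By \eqref{e:J}
and the divergence theorem,
\[
\|Pu\|^2-\tau h\int_Mb|u|^2dx_g
\ge(1-\tau^2)\int_M\bigl(h\dv X-|X|^2\bigr)|u|^2dx_g . \qedhere
\]
\end{proof}

\begin{rem}
The first square is the argument of Loss and Thaller, and the second is the
usual proof of Barta's inequality. A convex combination of the diamagnetic
inequality ($\tau=0$) and Montgomery's bound ($\tau=1$) would give $1-\tau$
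in place of $1-\tau^2$. The extra factor $1+\tau$, which will be close
to~$2$, is what makes the constant below sharp.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Put $\nu=\mu_0/(4b_0^2)$ and write $b=b_0+2\nu V$. By \eqref{e:hyp} and
compactness, $d(x,\gamma)\le C\sqrt{V(x)}$ on all of $M$. Near $\gamma$, by
\eqref{e:fermi},
\begin{equation}\label{e:V}
V=b_0^2\,\frac{\beta_2(s)}{\mu_0}\,t^2+\cO(t^3).
\end{equation}

\emph{Choice of $\tau$.} Given $\rho\in[h,1]$, let $\tau\in(0,1)$ solve
$(1+\rho)(1-\tau^2)=2\nu h\tau$. Then $\tau=1+\cO(h)$, and therefore
\begin{equation}\label{e:tau}
1-\tau^2=2\nu h+\cO(h\rho),\qquad \tau=1-\nu h+\cO(h\rho).
\end{equation}
For this $\tau$, Lemma~\ref{l:key} reads
\begin{equation}\label{e:reduced}
\lambda_0(H^h)\ge\tau hb_0+(1-\tau^2)\min_M E,\qquad
E=h\dv X-|X|^2+(1+\rho)V .
\end{equation}

\emph{Choice of $X$.} By \eqref{e:V}, we can fix $\varepsilon>0$ so small
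that $V\ge b_0^2t^2(1-|t|/\varepsilon)$ for $|t|\le\varepsilon$. Let
\[
X=b_0\,t\,(1-|t|/\varepsilon)^2\,\partial_t
\quad\text{for }|t|\le\varepsilon,\qquad X=0\quad\text{elsewhere}.
\]
This field is $C^1$. Since $\dv(f\partial_t)=a^{-1}\partial_t(af)$, we have
$\dv X=b_0+\cO(t)$ near $\gamma$. Consequently, on all of $M$,
\begin{equation}\label{e:X}
|X|^2\le V,\qquad \dv X\ge b_0-C\sqrt V .
\end{equation}

Now take $\rho=h^{1/2}$. By \eqref{e:X},
\[
E\ge hb_0-Ch\sqrt V+h^{1/2}V\ge hb_0-\tfrac14C^2h^{3/2}.
\]
So \eqref{e:tau} and \eqref{e:reduced} give
\[
\lambda_0(H^h)\ge(1-\nu h)hb_0+2\nu h^2b_0-Ch^{5/2}
=hb_0+h^2\frac{\mu_0}{4b_0}-Ch^{5/2}. \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Miniwells}\label{s:mini}

\subsection{Main statement}
More careful choices of $z$ and $X$ give the next term.

\begin{thm}\label{t:mini}
Suppose in addition that $\beta_2$ attains its minimum only at $s=0$, and
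that $\mu_2:=\beta_2''(0)>0$. Then
\[
\lambda_0(H^h)=hb_0+h^2\frac{\mu_0}{4b_0}
+h^{5/2}\frac{(\mu_0\mu_2)^{1/2}}{4b_0^{3/2}}+\cO(h^{11/4}).
\]
\end{thm}

The upper bound is due to Helffer and Kordyukov \cite[Section 4]{HK}, and we
include a short proof. They conjectured the equality, with remainder
$o(h^{5/2})$, there and in \cite[Section 3.2]{HKsurvey}. We know of no
earlier proof of it. A miniwell theorem for Toeplitz operators is proved in
\cite{D}.

Put $\alpha=(b_0\mu_2/(4\mu_0))^{1/2}$. The coefficient of $h^{5/2}$ in
Theorem~\ref{t:mini} is then $2\nu\alpha$.

\subsection{The upper bound}
Repeat the construction of Section~\ref{s:trial} with
\[
z=\alpha^{1/2}\Bigl(s+i\int_0^t\frac{dt'}{a(s,t')}\Bigr).
\]
Since $\partial_sa=\cO(t)$, we now have $Lz=\cO(t^2)$. So \eqref{e:Dv} gives
$Dv=\cO_*(h^{3/2})\,v$. Also $\re z^2=\alpha(s^2-t^2)+\cO(t^3)$, and
$|v|^2\le G_\alpha:=\exp(-\alpha s_1^2-\frac12b_0t_1^2)$ for small $h$.
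Taking one more term in Taylor's formula, we find constants $c_1,c_2,c_3$
such that
\begin{align*}
a|v|^2&=e^{-\alpha s_1^2-(b_0-\alpha h^{1/2})t_1^2}
\bigl(1+h^{1/2}(c_1t_1+c_2t_1^3)\bigr)+\cO_*(h^{3/4})\,G_\alpha,\\
b-b_0&=\tfrac12h\bigl(\mu_0+\tfrac12h^{1/2}\mu_2s_1^2\bigr)t_1^2
+c_3h^{3/2}t_1^3+\cO_*(h^{7/4}).
\end{align*}
Terms odd in $t_1$ integrate to zero. Therefore
\begin{align*}
\frac1{\|u\|^2}\int_M(b-b_0)|u|^2dx_g
&=h\,\frac{\mu_0+h^{1/2}\mu_2/(4\alpha)}{4(b_0-\alpha h^{1/2})}
+\cO(h^{7/4})\\
&=h\frac{\mu_0}{4b_0}+2\nu\alpha h^{3/2}+\cO(h^{7/4}).
\end{align*}
As $\|Du\|^2=\cO(h^3)\|u\|^2$, the upper bound follows from
\eqref{e:bochner}.

\subsection{The lower bound}
We use \eqref{e:reduced} with $\rho=h^{3/4}$. By \eqref{e:tau}, it suffices
to find $X$, depending on $h$, for which
\begin{equation}\label{e:goal}
E\ge hb_0+\alpha h^{3/2}-Ch^{7/4}\quad\text{on }M .
\end{equation}

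On $\gamma$, put $\omega=b_0(\beta_2/\mu_0)^{1/2}$ and $U=\omega-b_0$. Then
$U=\alpha^2s^2+\cO(s^3)$, and $U>0$ away from $s=0$. Let
$m_0=\alpha s(1-|s|/\varepsilon)^2$ for $|s|\le\varepsilon$, and $m_0=0$ on
the rest of $\gamma$. For small fixed $\varepsilon$ we have, as in
\eqref{e:X}, $m_0^2\le U$ and $m_0'\ge\alpha-C\sqrt U$. Thus
$m=(1-h^{1/4})m_0$ satisfies
\begin{equation}\label{e:m}
\begin{aligned}
\omega-m^2+h^{1/2}m'
&\ge b_0+\alpha(h^{1/2}-h^{3/4})+h^{1/4}U-Ch^{1/2}\sqrt U\\
&\ge b_0+\alpha h^{1/2}-C'h^{3/4}.
\end{aligned}
\end{equation}

By \eqref{e:V}, the function $w=t\,(V/t^2)^{1/2}$ is smooth in the tubular
neighborhood, with $w^2=V$ and $w=\omega(s)t+\cO(t^2)$. Define a smooth
function $r$ on $\gamma$ by
\[
\dv(w\,\partial_t)=\omega(s)+2r(s)\omega(s)\,t+\cO(t^2).
\]
Choose a smooth cut-off $0\le\zeta(t)\le1$, supported in the tubular
neighborhood and equal to $1$ for $|t|<\varepsilon_1$, where
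$\varepsilon_1>0$. Set
\[
X=\zeta(t)\bigl[(w+hr)\,\partial_t+h^{1/2}m\,a^{-1}\partial_s\bigr].
\]
For $|t|<\varepsilon_1$ we have
\begin{align*}
h\dv X&=h\omega+2hr\omega t+h^{3/2}m'+\cO(ht^2+h^{3/2}|t|+h^2),\\
|X|^2&=V+2hr\omega t+hm^2+\cO(ht^2+h^2).
\end{align*}
Since $2h^{3/2}|t|\le ht^2+h^2$ and $t^2\le CV$, it follows that
\[
E\ge h\,(\omega-m^2+h^{1/2}m')+(h^{3/4}-Ch)V-Ch^2 .
\]
Together with \eqref{e:m}, this gives \eqref{e:goal} for
$|t|<\varepsilon_1$ and small $h$. On the rest of $M$ we have $V\ge c>0$,
$|X|^2\le V+Ch$ and $\dv X=\cO(1)$. There $E\ge ch^{3/4}-Ch$, which also
implies \eqref{e:goal} for small $h$. Theorem~\ref{t:mini} is proved. \qed

\end{document}
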